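\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\reach}[3]{(#1,#2)^{(#3)}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

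\title[BiLipschitz invariants of homogeneous groups]{BiLipschitz invariants
of homogeneous groups via characters and H\"older functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kivioja, Le Donne and Nicolussi Golo proved that a biLipschitz map between
purely real homogeneous groups is a Riemannian quasi-isometry, and that it
preserves the cosets of the subgroups generated by the low eigenspaces and of
their iterated normalisers. We give a short self-contained proof of this
theorem. The cosets of the former subgroups are identified as the maximal sets
on which all H\"older functions of large exponent are constant. Both this
description and the statement on normalisers are deduced from one elementary
lemma on characters of nilpotent groups.
\end{abstract}

\maketitle
\tableofcontents

\addtocounter{section}{-1}

\section{Introduction}

This note concerns a theorem of Kivioja, Le Donne and Nicolussi Golo \cite{KLN}
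on the boundaries of Heintze groups. A purely real Heintze group has the form
\(N\rtimes_\alpha\R\), where \(N\) is a simply connected nilpotent Lie group
and \(\alpha\) is a derivation of its Lie algebra with positive real
eigenvalues. The pair \((N,\alpha)\), called a \emph{purely real homogeneous
group}, models its parabolic boundary. By results of several authors, collected
in \cite[Section~1.1]{KLN}, classifying these Heintze groups up to
quasi-isometry amounts to classifying the pairs \((N,\alpha)\) up to
biLipschitz maps and rescaling of \(\alpha\). Our aim is to give an elementary
proof of the invariance theorem that \cite{KLN} provides for this problem.

\subsection{The invariance theorem}

For \(s>0\), let \(W_s\) be the sum of the generalised eigenspaces of \(\alpha\)
with eigenvalue at most \(s\). We write \(\reach{N}{\alpha}{s}\) for the
connected subgroup of \(N\) whose Lie algebra is generated by \(W_s\). The
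following is \cite[Theorem~1]{KLN}.

\begin{mainthm}\label{thm:main}
Let \(F\colon(N_1,\alpha)\to(N_2,\beta)\) be a biLipschitz bijection between
purely real homogeneous groups equipped with homogeneous distances.
\begin{enumerate}
\item The map \(F\) is a quasi-isometry with respect to any left-invariant
Riemannian distances on \(N_1\) and \(N_2\).
\item Let \(s\ge1\) and \(j\ge0\). If \(A_1\) and \(A_2\) are the \(j\)-th
iterated normalisers of \(\reach{N_1}{\alpha}{s}\) and
\(\reach{N_2}{\beta}{s}\), then \(F(pA_1)=F(p)A_2\) for all \(p\in N_1\).
\end{enumerate}
\end{mainthm}

Here \(j=0\) refers to the subgroups themselves. The derivations need not be
diagonalisable.

Our proof of (ii) rests on the fact that a proper connected subgroup of a
simply connected nilpotent group is annihilated by a non-zero character. We use
this fact twice. A character that is homogeneous of degree \(\mu\) is
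\(\mu\)-H\"older, whereas \(\reach{N}{\alpha}{s}\) carries no non-constant
\(\mu\)-H\"older function if \(\mu>s\). This settles the case \(j=0\). A bounded
character is zero, and this settles the passage to normalisers.

\subsection{On earlier proofs}

The only earlier proof of the full theorem that we know is the one in
\cite{KLN}. It describes \(\reach{N}{\alpha}{s}\) by means of curves of
Hausdorff dimension at most \(s\). It uses the Orbit Theorem, homogeneous
distances on quotient groups, and a descent along the tower of normalisers. It
also relies on two results of Carrasco Piaggio and Sequeira, who had treated the
smallest eigenvalue. The first, \cite[Lemma~5.1]{CPS}, bounds the dimension of
connected sets from below. It is proved by comparing the distances of \(\alpha\)
and of its diagonal part, and then by induction on the step. The second,
\cite[Lemma~3.2]{CPS}, determines which cosets are at finite Hausdorff distance,
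through another induction on the step and Baker--Campbell--Hausdorff estimates.

The proof below uses none of these tools, and Jordan blocks need no separate
treatment. Apart from the basic Lie theory recalled in
Section~\ref{sec:homogeneous}, it only quotes the Hopf--Rinow theorem. As
by-products, we obtain a version for H\"older maps that need not be injective,
and we recover the description by curves; see Section~\ref{sec:consequences}.

Several ingredients are borrowed. Sums of powers of distances along fine chains
were used to find invariant foliations in the Abelian case by Dymarz \cite{D} and
by Dymarz and Peng \cite[Section~2.3]{DP}. Detecting cosets by an invariant space
of functions is the method of \(L^p\)- and Orlicz cohomology, due to Pansu and
developed in \cite{CP}. Recognising normalisers through cosets at bounded
distance is an idea of Le Donne and Xie \cite{LX} and of \cite{CPS}. The algebra
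in Lemma~\ref{lem:character} is classical, and Lemma~\ref{lem:bounded} is close
to Mal'cev's criterion for cocompactness; see \cite[Theorem~1.1]{AV}. For part
(i), which \cite{KLN} proves following a suggestion of Pansu, we claim no new
idea: we run the usual subdivision argument of coarse geometry directly on
Riemannian geodesics. Our contribution is the metric description in
Theorem~\ref{thm:rigid} and the reduction of all of part (ii) to characters.

\section{Preliminaries}

\subsection{Homogeneous groups}\label{sec:homogeneous}

Throughout, \((N,\alpha)\) is a purely real homogeneous group, and Lie algebras
are denoted by the fraktur letters matching their groups. For \(r>0\) put
\(r^\alpha=\e^{(\log r)\alpha}\), and let \(\delta_r\) be the automorphism
\(\exp X\mapsto\exp(r^\alpha X)\) of \(N\). A distance \(\rho\) on \(N\) is
\emph{homogeneous} if it is left-invariant, induces the manifold topology, and
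satisfies \(\rho(\delta_rx,\delta_ry)=r\rho(x,y)\). We fix such a distance and
write \(\norm{x}=\rho(1,x)\). Small closed balls at \(1\) are compact, since
\(N\) is locally compact. By dilating and translating, all closed balls are
compact.

We use the following textbook facts; see \cite[Chapter~1]{CG} for the first two.
\begin{itemize}
\item The map \(\exp\colon\fn\to N\) is a diffeomorphism. The connected Lie
subgroups of \(N\), called \emph{connected subgroups} below, are the sets
\(K=\exp\fk\) with \(\fk\) a subalgebra. In particular, they are closed.
\item If a linear form \(\xi\) on \(\fk\) vanishes on \([\fk,\fk]\), then
\(\chi(\exp X)=\xi(X)\) defines a continuous homomorphism \(\chi\colon K\to\R\).
We call \(\chi\) a \emph{character} of \(K\). Its kernel is the connected
subgroup with Lie algebra \(\ker\xi\).
\item If \(P\) is a closed subgroup of a Lie group, then
\(\{X:\exp(\R X)\subset P\}\) is a subalgebra (Cartan's theorem).
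\end{itemize}

The normaliser \(\Nor(A)\) of a connected subgroup \(A\) is again a connected
subgroup. Indeed, \(\ad_X\) is nilpotent, so each of \(\ad_X\) and
\(\e^{\ad_X}\) is a polynomial in the other. Hence \(\exp X\) normalises \(A\) if
and only if \([X,\fa]\subset\fa\).

For \(\mu>0\), a real function \(u\) on a metric space \((E,\rho)\) is
\emph{\(\mu\)-H\"older} if there is \(C\) such that
\(|u(x)-u(y)|\le C\rho(x,y)^\mu\) for all \(x,y\in E\). Exponents \(\mu>1\) are
allowed. Subsets of \(N\) always carry the restriction of \(\rho\).

\subsection{The algebraic tool}

\begin{lemma}\label{lem:character}
Let \(B\subsetneq K\) be connected subgroups of \(N\).
\begin{enumerate}
\item Some non-zero character \(\chi\) of \(K\) vanishes on \(B\).
\item If \(\fb\) and \(\fk\) are \(\alpha\)-invariant, then \(\chi\) can be
chosen to have \(\alpha\)-invariant kernel algebra and to be \(\mu\)-H\"older,
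where \(\mu\) is an eigenvalue of \(\alpha\) on \(\fk/\fb\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\fk^1=\fk\) and \(\fk^{j+1}=[\fk,\fk^j]\). If \(\fk=\fb+\fk^j\), then
\(\fk^2\subset\fb+\fk^{j+1}\). So the equality \(\fk=\fb+\fk^2\) would give
\(\fk=\fb+\fk^j\) for all \(j\), that is, \(\fk=\fb\). Thus
\(Q=\fk/(\fb+\fk^2)\) is non-zero, and any non-zero linear form \(\xi\) on \(Q\),
viewed as a form on \(\fk\), gives a character as in (i).

In case (ii), \(\alpha\) acts on \(Q\) with real eigenvalues. Take \(\xi\) to be
an eigenvector of the transposed map, so that \(\xi\circ\alpha=\mu\xi\) on
\(\fk\). Then \(\ker\xi\) is \(\alpha\)-invariant and
\(\chi\circ\delta_r=r^\mu\chi\). Let \(C\) be the maximum of \(|\chi|\) on the
compact set \(\{z\in K:\norm{z}\le1\}\). By dilating,
\(|\chi(z)|\le C\norm{z}^\mu\) for all \(z\in K\). Now take \(z=y^{-1}x\).
\end{proof}

\section{On biLipschitz maps of homogeneous groups}

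In this section we prove Theorem~\ref{thm:main}. We denote by \(\rho_1\) and
\(\rho_2\) the homogeneous distances on \(N_1\) and \(N_2\), and by \(L\) a
biLipschitz constant of \(F\).

\subsection{Riemannian distances}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(i)]
Let \(D_i\) be a left-invariant Riemannian distance on \(N_i\). It is complete,
so by Hopf--Rinow it is geodesic and its closed balls are compact. Thus \(D_i\)
and \(\rho_i\) have the same bounded sets, namely the relatively compact ones. By
left-invariance, there are constants \(R\) and \(M\) such that
\begin{align*}
D_1(x,y)\le1&\implies\rho_1(x,y)\le R\implies\rho_2(F(x),F(y))\le LR\\
&\implies D_2(F(x),F(y))\le M .
\end{align*}
For arbitrary \(x\) and \(y\), cut a geodesic between them into at most
\(D_1(x,y)+1\) arcs of length at most \(1\). This gives
\(D_2(F(x),F(y))\le M(D_1(x,y)+1)\). The same argument applies to \(F^{-1}\), so
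\(F\) is a quasi-isometry.
\end{proof}

\subsection{Sets without H\"older functions}

\begin{definition}
A metric space is \emph{\(s\)-rigid} if, for every \(\mu>s\), all of its
\(\mu\)-H\"older functions are constant.
\end{definition}

For example, a Euclidean interval is \(1\)-rigid. A Lipschitz image of an
\(s\)-rigid space is \(s\)-rigid, since \(\mu\)-H\"older functions pull back to
\(\mu\)-H\"older functions.

\begin{theorem}\label{thm:rigid}
Let \(s>0\) and \(H=\reach{N}{\alpha}{s}\). The left cosets of \(H\) are
\(s\)-rigid, and every \(s\)-rigid subset of \(N\) is contained in one of them.
\end{theorem}

\begin{proof}
By left-invariance, it is enough to consider \(H\) itself and subsets that
contain \(1\).

Let \(u\colon H\to\R\) be \(\mu\)-H\"older with constant \(C\), where \(\mu>s\).
For \(X\in W_s\), homogeneity gives
\begin{equation}\label{eq:scaling}
n\,\norm{\exp(X/n)}^\mu=\norm[\big]{\exp\bigl(n^{\alpha/\mu-\Id}X\bigr)}^\mu
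\longrightarrow0\qquad\text{as }n\to\infty,
\end{equation}
because all eigenvalues of \(\alpha/\mu-\Id\) on \(W_s\) are negative. For
\(x\in H\), passing from \(x\) to \(x\exp X\) in \(n\) equal steps shows that
\[
|u(x\exp X)-u(x)|\le C\,n\,\norm{\exp(X/n)}^\mu\longrightarrow0 .
\]
Hence the closed subgroup \(P=\{g\in H:u(xg)=u(x)\text{ for all }x\in H\}\)
contains \(\exp W_s\). Its Lie algebra contains \(W_s\), which generates \(\fh\).
So \(P=H\), and \(u\) is constant.

Now let \(E\ni1\) be \(s\)-rigid. The subalgebra \(\fh\) is \(\alpha\)-invariant,
since \(\alpha\) is a derivation preserving \(W_s\). Let \(K\) be the smallest
connected subgroup that contains \(H\cup E\) and has \(\alpha\)-invariant Lie
algebra. Suppose \(K\ne H\), and let \(\chi\) and \(\mu\) be given by
Lemma~\ref{lem:character}.(ii) with \(B=H\). As \(W_s\subset\fh\), all
eigenvalues of \(\alpha\) on \(\fk/\fh\) exceed \(s\), so \(\mu>s\). Therefore
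\(\chi\) is constant on \(E\), with value \(\chi(1)=0\). Then \(\ker\chi\)
contains \(H\cup E\), contradicting the minimality of \(K\). Hence
\(E\subset K=H\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(ii) for \(j=0\)]
By Theorem~\ref{thm:rigid}, the set \(F(pA_1)\) is \(s\)-rigid, and so it lies in
the coset \(F(p)A_2\). The same argument for \(F^{-1}\) gives the opposite
inclusion.
\end{proof}

\begin{remark}
Characters of \(N\) itself would not be enough in Theorem~\ref{thm:rigid}, as
they vanish on \([N,N]\). Taking a character of the minimal subgroup \(K\) is what
replaces the descent through quotient groups in \cite{CPS,KLN}.
\end{remark}

\subsection{Normalisers}

\begin{lemma}\label{lem:bounded}
Let \(A\) and \(B\) be connected subgroups of \(N\). If
\(\sup_{a\in A}\rho(a,B)\) is finite, then \(A\subset B\).
\end{lemma}

\begin{proof}
Let \(K\) be the smallest connected subgroup containing \(A\cup B\). Suppose
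\(K\ne B\), and take \(\chi\) from Lemma~\ref{lem:character}.(i). By assumption,
there is \(R\) such that every \(a\in A\) can be written as \(a=bz\) with
\(b\in B\) and \(\norm{z}\le R\). Here \(z\in K\) and \(\chi(a)=\chi(z)\). Since
closed balls are compact, \(\chi(A)\) is a bounded subgroup of \(\R\), so it is
zero. Then \(\ker\chi\) contains \(A\cup B\), contradicting the minimality of
\(K\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(ii) for \(j\ge1\)]
Let \(A_1\) and \(A_2\) be connected subgroups such that \(F(xA_1)=F(x)A_2\) for
all \(x\in N_1\). As normalisers of connected subgroups are connected, it is
enough to prove that \(F(p\Nor(A_1))=F(p)\Nor(A_2)\) for all \(p\). By symmetry,
we only need the inclusion \(\subset\). Replacing \(F\) by
\(x\mapsto F(p)^{-1}F(px)\), we may assume \(p=1\) and \(F(1)=1\).

Let \(q\in\Nor(A_1)\) and \(g=F(q)\). For \(a\in A_1\) we have \(aq\in qA_1\), so
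\(F(aq)g^{-1}\in gA_2g^{-1}\). Moreover,
\[
\rho_2\bigl(F(a),F(aq)g^{-1}\bigr)\le L\norm{q}+\norm{g^{-1}} .
\]
Hence \(A_2=F(A_1)\) lies within bounded distance of \(gA_2g^{-1}\). By
Lemma~\ref{lem:bounded}, \(A_2\subset gA_2g^{-1}\). These connected subgroups
have the same dimension, so they are equal, and \(g\in\Nor(A_2)\).
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Further consequences}\label{sec:consequences}

We record two more applications of Theorem~\ref{thm:rigid}. Neither was used
above. In the first, the map need not be injective or surjective.

\begin{corollary}
Let \(G\colon(N_1,\alpha)\to(N_2,\beta)\) be a map between purely real
homogeneous groups with \(\rho_2(G(x),G(y))\le L\rho_1(x,y)^\theta\) for some
\(L,\theta>0\) and all \(x,y\). Then, for all \(s>0\) and \(p\in N_1\),
\[
G\bigl(p\,\reach{N_1}{\alpha}{s}\bigr)\subset
G(p)\,\reach{N_2}{\beta}{s/\theta}.
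\]
\end{corollary}

\begin{proof}
If \(u\) is \(\mu\)-H\"older, then \(u\circ G\) is \(\theta\mu\)-H\"older. So
\(G\) sends \(s\)-rigid sets to \((s/\theta)\)-rigid sets, and
Theorem~\ref{thm:rigid} applies.
\end{proof}

The second is \cite[Theorem~2.1]{KLN}, from which the case \(j=0\) of
Theorem~\ref{thm:main}.(ii) was originally derived.

\begin{corollary}
For \(s\ge1\), a point of \(N\) is joined to \(1\) by a curve whose image has
Hausdorff dimension at most \(s\) if and only if it belongs to
\(\reach{N}{\alpha}{s}\).
\end{corollary}

\begin{proof}
Let \(E\) be a connected set of dimension at most \(s\). If \(u\) is
\(\mu\)-H\"older on \(E\) with \(\mu>s\), then \(u(E)\) is an interval of
dimension at most \(s/\mu<1\), hence a point. So \(E\) is \(s\)-rigid, and
Theorem~\ref{thm:rigid} gives one implication.

For the other, we use Chow's theorem for Lie groups \cite{JS}: if a subspace
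\(W\) generates the Lie algebra of a connected Lie group, then every element of
the group is a finite product of elements of \(\exp W\). Thus it is enough to
consider the segments \(\{\exp(tX):0\le t\le1\}\) with \(X\in W_s\). Cut such a
segment into \(n\) equal arcs, of diameter
\(d_n=\max_{0\le t\le1}\norm{\exp(tX/n)}\). The convergence in
\eqref{eq:scaling} is uniform on bounded subsets of \(W_s\), so
\(n\,d_n^\mu\to0\) for every \(\mu>s\). Hence the segment has dimension at most
\(s\).
\end{proof}

\end{document}
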